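# Non-negative polynomials and spectrahedral convex hulls of real curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sharp bound for the number of non-real zeros of an extreme non-negative section on an arbitrary reduced real curve. We then determine all curves on which the theorems of Kummer and Zalar for generalized elliptic curves hold. These curves can have any arithmetic genus. We also show that, below optimal degree bounds, an irreducible curve has a spectrahedral convex hull only if it is linearly normal of arithmetic genus at most one.

## 1. Introduction

Throughout, a *curve* is a connected, reduced, projective scheme $X$ of pure dimension one over $\mathbb R$ with Zariski dense real points. For a line bundle $L$ on $X$, let $\mathrm P(X,L)\subseteq H^0(X,L\otimes L)$ be the cone of sections that are non-negative on $X(\mathbb R)$. Kummer and Zalar [KZ] studied this cone when the dualizing sheaf $\omega_X$ is trivial. They showed that extreme rays have zero sets with dense real points, and that these rays are generated by squares of sections of one coherent sheaf. They deduced that the convex hull of $X(\mathbb R)$ under a complete linear system is a spectrahedron.

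We determine the exact range of these results. Let $X_1,\dots,X_r$ be the irreducible components of $X$, and let $\pi\colon\tilde X=\bigsqcup\tilde X_i\to X$ be the normalization. Sections of $\omega_X$ are rational differentials on $\tilde X$, and we put
$$\gamma_i=\dim\{\eta|_{\tilde X_i}\mid\eta\in H^0(X,\omega_X)\}.$$
Thus $\gamma_i\le p_a(X)$, with equality if $X$ is irreducible.

**Theorem 1.1.** *Let $f$ generate an extreme ray of $\mathrm P(X,L)$, and let $Z$ be the set of non-real isolated points of its zero set. Then for every $i$*
$$\sum_{p\in\tilde X_i(\mathbb C),\ \pi(p)\in Z}v_p(f)\le2\lfloor\gamma_i/2\rfloor .$$
*For every $X$ and every $i$, equality holds for some ample $L$ and some such $f$.*

For smooth curves, the upper bound is due to Baldi, Blekherman and Sinn [BBS, Proposition 3.3.2]. For trivial $\omega_X$ it is [KZ, Theorem 1.1].

Call a morphism $\varphi\colon\mathcal G\otimes\mathcal G\to L\otimes L$ *positive semi-definite* if $\varphi(g\otimes g)\in\mathrm P(X,L)$ for all $g\in H^0(X,\mathcal G)$.

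**Theorem 1.2.** *For a curve $X$ the following are equivalent.*

1. *$\gamma_i\le1$ for all $i$.*
2. *For every $L$, the zero set of every extreme ray of $\mathrm P(X,L)$ has Zariski dense real points.*
3. *For every $L$, there are a coherent sheaf $\mathcal G$ and a positive semi-definite $\varphi\colon\mathcal G\otimes\mathcal G\to L\otimes L$ such that every extreme ray of $\mathrm P(X,L)$ is generated by some $\varphi(g\otimes g)$ with $g\in H^0(X,\mathcal G)$.*
4. *For every $L$, the dual cone $\mathrm P(X,L)^\vee$ is spectrahedral.*
5. *For every very ample $L$, the cone $\mathrm P(X,L)^\vee$ is a hyperbolicity cone.*

*If these hold and $X\subseteq\mathbb P^n$ is embedded by a complete linear system, then the convex hull of $X(\mathbb R)$ in any affine chart containing $X(\mathbb R)$ is a spectrahedron.*

Condition (1) holds for all curves of arithmetic genus at most one, and for reducible curves of every genus (Example 3.3). For irreducible curves we prove a much stronger converse, which concerns a single embedding, complete or not.

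**Theorem 1.3.** *Let $X\subseteq\mathbb P^n$ be an irreducible non-degenerate curve of degree $d$, and let $H$ be a real hyperplane with $H\cap X(\mathbb R)=\emptyset$. Assume one of the following:*

- *(a) $d<2n-2$;*
- *(b) $X$ is smooth and $d<2^{n-1}$;*
- *(c) $X$ is smooth and $H^1(X,\mathcal O_X(1))=0$.*

*Then the convex hull of $X(\mathbb R)$ in $(\mathbb P^n\smallsetminus H)(\mathbb R)$ is a spectrahedron if and only if it is rigidly convex, if and only if $X$ is linearly normal with $p_a(X)\le1$. The bounds in (a) and (b) are optimal for every $n\ge4$.*

In particular, an irreducible curve of arithmetic genus $g\ge2$, embedded by a complete linear system of degree at least $2g+3$, never has a spectrahedral convex hull. If the curve is smooth, degree at least $2g-1$ suffices. There are exceptions of degree $2g+2$ for every $g\ge 2$, and a smooth exception of degree $2g-2$ for $g=5$ (Examples 3.4 and 3.5).

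Our construction of $\mathcal G$ from partial normalizations and $2$-torsion points follows [KZ]; for smooth curves the idea occurs in [Sch] and [BBS]. The new ingredient is a bound on the conductor, which replaces the classification of curves used in [KZ].

The closest precursor of Theorem 1.3 is the work of Kummer and Sinn [KS]. They show that hyperbolic hypersurfaces with a one-dimensional ruling are cones, and they relate hyperbolic secant varieties to hyperplane sections with few non-real points. Both ideas reappear below. Secant varieties in the boundary of convex hulls were studied by Sinn [Si]. It matters that we take the whole real locus: by [KS] and [AKP], the convex hull of a single oval of a suitably embedded $M$-curve of any genus is a spectrahedron.

Two questions remain open here. All exceptions beyond the bounds of Theorem 1.3 have a special form (Proposition 3.2), but we do not list them. For reducible curves violating (1), we show that (5) fails for line bundles of arbitrarily large degree, not for all line bundles of large degree.

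## 2. Preliminaries

### 2.1. Notation

For a space $U$ of sections and an effective divisor $D$, we write $U(-D)$ for the subspace of sections vanishing on $D$. Linear spans are denoted by $\langle\,\cdot\,\rangle$.

*General* refers to the Zariski topology. On an irreducible curve, real arcs are Zariski dense, and the pairs $(z,\bar z)$ are Zariski dense in $X\times X$. So general points may be chosen on given arcs, or in conjugate pairs.

### 2.2. Non-negativity of sections

The sign of a section of $L\otimes L$ at a real point is computed in any local trivialization of $L$. The cone $\mathrm P(X,L)$ is closed and pointed, and its elements have even order at real points of $\tilde X$.

Let $N$ be a divisor supported on non-real regular points. By [KZ, Proposition 2.2], $N=2E+\operatorname{div}(u)$, where $E$ is supported on regular points and the rational function $u$ is non-negative at the real points where it is defined. With $L_N=\mathcal O_X(E)$, multiplication by $u$ gives
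$$\{h\in H^0(X,\mathcal O_X(N))\mid h\ge0\text{ on }X(\mathbb R)\}\cong\mathrm P(X,L_N).\tag{2.1}$$

Let $D$ be a sum of distinct regular real points, with canonical section $s_D$. Then $s_D^2\cdot\mathrm P(X,L)$ is the face of $\mathrm P(X,L(D))$ exposed by the sum of the evaluations at the points of $D$.

### 2.3. The dualizing sheaf

We use Rosenlicht's description of $\omega_X$ over $\mathbb C$ [Co, §5.2]. A differential $\eta$ lies in $\omega_{X,x}$ if and only if $\sum_{\pi(p)=x}\operatorname{Res}_p(a\eta)=0$ for all $a\in\mathcal O_{X,x}$. Conversely, these equations characterize $\mathcal O_{X,x}$ inside its normalization.

Let $c_p$ be the largest pole order at $p$ of an element of $\omega_{X,\pi(p)}$. A function vanishing to order at least $c_p$ at every $p$ over $x$ therefore lies in $\mathcal O_{X,x}$.

For an effective divisor $N$ supported on regular points, duality gives
$$h^0(X,\mathcal O_X(N))=1+\deg N-\operatorname{rank}\big(H^0(X,\omega_X)\to H^0(\omega_X|_N)\big).\tag{2.2}$$

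**Lemma 2.1.** *Let $\gamma_i\le1$ and $p\in\tilde X_i(\mathbb C)$. Then $c_p\le2$, and $c_p\le1$ if $p$ is not real.*

*Proof.* Let $x=\pi(p)$, and let $\eta\in\omega_{X,x}$ have a pole of order $c\ge2$ at $p$. The residues of $\eta$ over $x$ add up to zero. Every differential with at most simple poles and with this property lies in $\omega_{X,x}$, so we may assume that all residues vanish. The polar parts of $\eta$ are then those of a global differential on $\tilde X$. Hence some global section of $\omega_X$ has poles only over $x$ and has pole order $c$ at $p$.

Suppose $c_p\ge3$. If some $a\in\mathcal O_{X,x}$ has $v_p(a)=1$, multiplication by $a$ produces the pole order $c_p-1$. Otherwise $dt/t^2$ on the branch $p$, extended by zero on the other branches, lies in $\omega_{X,x}$. In both cases two global sections have different pole orders at $p$, so $\gamma_i\ge2$.

Suppose $c_p=2$ and $p\ne\bar p$. Take a global section with a double pole at $p$ as above. If $\pi(\bar p)\ne x$, it is independent of its conjugate on $\tilde X_i$. If $\pi(\bar p)=x$, it is independent of a differential on $\tilde X_i$ with simple poles exactly at $p$ and $\bar p$, and the latter extends by zero to a section of $\omega_X$. Again $\gamma_i\ge2$. ∎

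### 2.4. General position

We use two classical facts on irreducible complex curves. The first follows from the non-vanishing of Wronskians. The second is the general position theorem [ACGH, III.1].

**(G1)** For a space $U$ of sections of a line bundle, positive integers $m_b$ and general points $x_b$, we have $\dim U(-\sum m_bx_b)=\max(\dim U-\sum m_b,\,0)$.

**(G2)** A general hyperplane meets a non-degenerate curve $Y\subseteq\mathbb P^r$ transversally, and any $r$ of the intersection points are independent. So the span of at most $r-1$ general points of $Y$ contains no further point of $Y$. Projection from $j\le r-2$ general points maps $Y$ birationally onto a curve of degree $\deg Y-j$.

The next lemma is also known (see [CC]), and we include a proof.

**Lemma 2.2.** *Let $X\subseteq\mathbb P^n$ be irreducible and non-degenerate, and let $V$ be the space of linear forms. If $D$ consists of $k$ general points and $n\ge2k+2$, then $V(-2D)$ maps $X$ birationally onto its image.*

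*Proof.* Otherwise a general point $y$ has the same image as a point $y'\ne y$, which locally depends holomorphically on $(D,y)$. Every element of $V(-2D-2y)$ vanishes doubly at $y'$.

By (G1), choose a holomorphic family $g\in V(-2D-2y)$ with zeros of order exactly two at the $k+1$ points of $D+y$. Differentiating $g(y')=0$ with respect to these points shows that the $k+1$ partial derivatives vanish at $y'$. Each derivative has a simple zero at its own point and multiple zeros at the others. So, together with $V(-2D-2y)$, they span $V(-D-y)$. Thus $y'\in\langle D,y\rangle$, contrary to (G2). ∎

### 2.5. Spectrahedra and hyperbolicity cones

A spectrahedron is the solution set of a linear matrix inequality. A real form $h$ is *hyperbolic* with respect to $e$ if $h(e)\ne0$ and $h(v-\lambda e)$ has only real roots $\lambda$ for every real $v$. Its *hyperbolicity cone* $K$ consists of those $v$ for which all roots are non-negative. The cone $K$ is convex, $h$ vanishes on $\partial K$, and $h$ is hyperbolic with respect to every interior point of $K$ [Gå].

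Spectrahedral cones with interior points are hyperbolicity cones. A convex body is *rigidly convex* if the cone over it is a hyperbolicity cone.

**Lemma 2.3.** *If $h$ vanishes on a complex linear subspace $\Lambda$, then some non-zero element of $K^\vee$ vanishes on $\Lambda$.*

*Proof.* We have $h(v+ie)\ne0$ for real $v$ and $e\in\operatorname{int}K$. So the real subspace $\operatorname{Im}\Lambda=\operatorname{Re}\Lambda$ misses $\operatorname{int}K$, and we can separate the two sets. ∎

**Lemma 2.4.** *Let $F$ be a non-zero exposed face of $K^\vee$. Then the dual cone of $F$ in $\langle F\rangle^*$ is a hyperbolicity cone.*

*Proof.* Write $F=K^\vee\cap\ell^\perp$ with $\ell\in K$. Let $\mu$ be the multiplicity of $h$ at $\ell$. The localization $h_\ell(v)=\lim_{t\to0}t^{-\mu}h(\ell+tv)$ is hyperbolic with respect to $e$ [ABG, §3].

As $t\to0^+$, exactly $\mu$ roots of $h(\ell+tv-\lambda e)$ equal $t$ times the roots of $h_\ell(v-\lambda e)$, up to $o(t)$. The other roots stay positive. So the hyperbolicity cone of $h_\ell$ is the closure of $K+\mathbb R\ell$, which is $F^\vee$. Now restrict $h_\ell$ to a complement of $F^\perp$ containing $e$. ∎

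## 3. Proofs and examples

### 3.1. Extreme rays and sums of squares

Write $M=L\otimes L$.

*Proof of Theorem 1.1.* Let $Y$ be the union of the components on which $f$ is not identically zero. Near $Z$ we have $X=Y$, and $f$ defines an effective Cartier divisor $N$ on $Y$ with support $Z$.

Let $h\in H^0(Y,\mathcal O_Y(N))$. Then $hf$, extended by zero, is a section of $M$ on $X$. This is clear near $Z$, and elsewhere $h$ lifts locally to $\mathcal O_X$. Since $h$ is bounded on $Y(\mathbb R)$, we have $f\pm\epsilon hf\in\mathrm P(X,L)$ for small $\epsilon$. By extremality, $h$ is constant.

So $H^0(\mathcal O_Y)\to H^0(\mathcal O_Y(N))$ is bijective, and so is its dual $H^1(\omega_Y(-N))\to H^1(\omega_Y)$. Therefore $H^0(\omega_Y)\to H^0(\omega_Y\otimes\mathcal O_N)$ is surjective.

Let $X_i\subseteq Y$, and let $\mathcal F$ be the image of $\omega_Y$ in the rational differentials on $\tilde X_i$. Then $H^0(\omega_Y)$ also surjects onto $\bigoplus_{x\in Z}\mathcal F_x/f\mathcal F_x$. This map factors through restriction to $\tilde X_i$. As $\omega_Y\subseteq\omega_X$, its target has dimension at most $\gamma_i$.

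The colength of $f$ is the same on all torsion-free modules of rank one on $X_i$. Computing it on the normalization shows that this dimension is the sum in the theorem. The sum is even by conjugation, which proves the bound.

For sharpness, let $N$ consist of $\lfloor\gamma_i/2\rfloor$ general conjugate pairs on $X_i$. By (G1) and (2.2), $h^0(\mathcal O_X(N))=1$. Hence $\mathrm P(X,L_N)$ is a single ray, generated by a section $f$ with divisor $N$. By §2.2, $s_D^2f$ is extreme in $\mathrm P(X,L_N(D))$. The bundle $L_N(D)$ is ample if $D$ meets every component. ∎

*Proof of Theorem 1.2, except for (5)⇒(1).* Theorem 1.1 gives (1)⇔(2).

Assume (1), and let $f$ generate an extreme ray. Let $\Sigma$ be the set of singular points where $f$ vanishes. Normalize $X$ at $\Sigma$, keep the components on which $f\not\equiv0$, and call the result $\rho\colon Y\to X$. Outside $\Sigma$, the map $\rho$ is an open and closed immersion. By (2),
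$$\operatorname{div}(\rho^*f)=E+2F,$$
where $E$ lies over $\Sigma$ and $F$ consists of regular real points.

At a point $p$ over $\Sigma$ we have $v_p(f)\ge1$, and $v_p(f)\ge2$ if $p$ is real. So $v_p(f)\ge c_p$ by Lemma 2.1. Consequently, extension by zero is an inclusion $\rho_*(\rho^*M(-E))\subseteq M$.

Put $A=\mathcal O_Y(F)$. Multiplication by $f$ is an isomorphism $\psi\colon A\otimes A\to\rho^*M(-E)$, which induces $\rho_*A\otimes\rho_*A\to M$ and sends $1\otimes1$ to $f$. This morphism is positive semi-definite. Indeed, for $g\in H^0(Y,A)$ the section $g^2f$ is non-negative at regular real points and vanishes on $\Sigma$, while $g$ is regular at the other singular points.

There are finitely many pairs $(Y,E)$. For each of them, $A$ is determined up to the finite group $\operatorname{Pic}(Y)_2$, and $\psi$ up to the finite group of global units modulo squares. So only finitely many $(Y,E,A,\psi)$ occur up to isomorphism. Their orthogonal direct sum proves (3).

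If (3) holds, then $\ell\in\mathrm P(X,L)^\vee$ if and only if the quadratic form $g\mapsto\ell(\varphi(g\otimes g))$ is positive semi-definite. This gives (4), and (4) implies (5).

For the final assertion, choose a linear form that is positive on $X(\mathbb R)$ in the given chart and has only regular zeros. Let $N$ be its divisor. By (2.1), the affine functions that are non-negative on $X(\mathbb R)$ form a cone isomorphic to $\mathrm P(X,L_N)$. The convex hull is an affine slice of its dual. ∎

### 3.2. Rigidly convex hulls

In this subsection, $X\subseteq\mathbb P^n$ is irreducible and non-degenerate of degree $d$. The set $S\subseteq X(\mathbb R)$ is closed, contains all regular real points, and misses a real hyperplane $H$. In particular, $d$ is even and $n\ge2$.

Let $V$ be the space of linear forms. We regard $S$ as a subset of $V^*$ by setting the equation of $H$ equal to $1$. Let $K$ be the convex cone generated by $S$, and put $P=K^\vee$.

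We say that $g\in V$ *changes sign* if $g\notin P\cup-P$. This is an open condition. Since $P$ is pointed, every subspace of dimension at least two contains such an element.

Call a subspace $U\subseteq V$ of dimension $2k+1\ge3$ *supporting* if any $k$ points of $X(\mathbb C)$ are zeros of a non-zero element of $P\cap U$. Let $Y_U\subseteq\mathbb P^{2k}$ be the image of $X$ under the map given by $U$.

**Lemma 3.1.** *Let $U$ be supporting.*

1. *If $X\dashrightarrow Y_U$ is birational, then $Y_U$ is a rational normal curve.*
2. *If $k\ge2$, then projection from any real point maps $Y_U$ birationally onto its image.*

*Proof.* We first show:

(∗) No $g\in U$ that changes sign vanishes at $k$ conjugate pairs of non-real points of $Y_U$.

Both properties survive small perturbations, so a counterexample $g$ may be assumed general. By (G2), the $2k$ points then determine $g$ up to a scalar. But a non-zero element of $P\cap U$ vanishes at one point of each pair, and hence at all of them. This proves (∗).

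(1) Project $Y_U$ from $k-1$ general conjugate pairs. We obtain a plane curve $C$ of degree $\deg Y_U-2k+2$, birational to $X$. By (∗), a general line $g$ that changes sign meets $C$ in $\deg C$ distinct real points. These are images of regular real points $x_j$ of $X$.

Since $U$ is supporting, some line $t_j\in P$ passes through $x_j$. It is tangent to $C$ there, so it differs from $g$ and is positive at the other $x_l$. Three such points would satisfy a relation $\alpha_1x_1+\alpha_2x_2+\alpha_3x_3=0$ in the plane, with all $\alpha_j\ne0$. Applying $t_1,t_2,t_3$ shows that any two of the $\alpha_j$ have opposite signs, which is impossible. So $\deg C=2$ and $\deg Y_U=2k$.

(2) The projection is given by a subspace $U'\subseteq U$ of dimension $2k$. The elements of $U'$ that vanish at $k-1$ general conjugate pairs on the image form a space of dimension at least two, so one of them changes sign. If the projection were not birational, this element would vanish at $2(k-1)\ge k$ conjugate pairs on $Y_U$. This contradicts (∗). ∎

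A *center* of $X$ is a real point of $\mathbb P^n$ of one of two kinds: a singular point of $X$, or a point outside $X$ from which the projection of $X$ is not birational.

**Proposition 3.2.** *If $K$ is a hyperbolicity cone, then one of the following holds:*

- *(i) $X$ is linearly normal and $p_a(X)\le1$;*
- *(ii) $X$ has $n+1$ linearly independent real singular points;*
- *(iii) $n\ge3$ and $X$ has $n-1$ linearly independent centers.*

*In cases (ii) and (iii) we have $d\ge2n-2$.*

*Proof.* We start with the last claim. If there is a center outside $X$, then the projection from it has an image of degree at least $n-1$, so $d\ge2(n-1)$. Otherwise a hyperplane through $n-1$ singular points gives the same bound.

Now let $K$ be the hyperbolicity cone of $h$.

*Step 1. Reduction to a polytope.* Call a tuple $D=(x_1,\dots,x_k)$ of distinct regular real points *touching* if it satisfies two conditions:

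- $\dim V(-2D)=n+1-2k$;
- some $f\in P$ vanishes on $S$ exactly at the $x_b$, each time to order exactly two.

The empty tuple is touching, and the touching $k$-tuples form a Euclidean open set. Choose $k$ maximal and put $m=n-2k\ge0$. Write $\langle2D\rangle=V(-2D)^\perp$.

For touching $D$, the map
$$\phi_D\colon S\to V(-2D)^*,\qquad y\mapsto\big(g\mapsto(g/f)(y)\big)$$
is continuous. The convex hull $\Delta_D$ of its image has dimension $m$, and $P\cap V(-2D)$ is the dual of the cone over $\Delta_D$.

We claim that $\Delta_D$ is a polytope for general touching $D$. We may assume $m\ge2$. Suppose that $s_0\in\phi_D(S)$ maximizes the Euclidean distance from some point $c$. Then the affine function $l(s)=2(s_0-c)\cdot(s_0-s)$ satisfies $l(s)\ge|s-s_0|^2$ on $\phi_D(S)$.

By Lemma 2.2, all but finitely many points of $\phi_D(S)$ have a unique preimage $y$, which is regular, lies outside $D$, and is an immersion point of $\phi_D$. If $s_0$ were such a point, then $f\cdot(l\circ\phi_D)$ would make $(D,y)$ touching, contrary to the maximality of $k$. So there are only finitely many farthest points $s_0$. Letting $c$ tend to infinity in any direction shows that $\Delta_D$ is their convex hull. This proves the claim.

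A vertex of a polytope cannot lie on an immersed open arc contained in the polytope. So $k=0$ gives (ii).

If $m=0$, then $h$ vanishes on $\langle D\rangle$ for all touching $D$, because the cone generated by $D$ lies in $\partial K$. By Zariski density this holds for all $D\in X(\mathbb C)^k$. Then $V$ is supporting by Lemma 2.3, and Lemma 3.1(1) gives (i). From now on we assume $k,m\ge1$.

*Step 2. A linear relation.* By (G1), $\phi_D$ is an immersion at each $x_b$ for general $D$. So the vertices of $\Delta_D$ come from points of $S\smallsetminus D$. By semi-algebraic selection, there is a product of disjoint open arcs $B=I_1\times\dots\times I_k$, consisting of touching tuples, on which:

- $\Delta_D$ is a polytope of constant combinatorial type;
- each vertex $a$ is the image of a point $p_a(D)\in S\smallsetminus D$ that depends analytically on $D$.

We shrink $B$ when necessary and identify faces with their sets of vertices. A facet $J$ corresponds to an element $f_J(D)\in P\cap V(-2D)$. We claim that
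$$D,\ p_a(D),\ D^*,\ p_a(D^*)\quad\text{are linearly dependent for all }D,D^*\in B.\tag{3.1}$$

Let $\Lambda_J(D)$ be the span of $D$ and the $p_a(D)$ with $a\in J$. Since $f_J(D)$ vanishes at these points of $S$, the form $h$ vanishes on $\Lambda_J(D)$. This persists for complex $D$ near $B$.

By Lemma 2.3, $\Lambda_J(D)+\Lambda_J(\bar D)$ is a proper subspace. This says that certain minors, holomorphic in $(D,D^*)$, vanish on the locus $D^*=\bar D$. They therefore vanish identically, and $\Lambda_J(D)+\Lambda_J(D^*)\ne V^*$ for all $D,D^*\in B$.

Now let $D^*$ be general and close to $D$, so that $\langle D,D^*\rangle$ is close to $\langle2D\rangle$. Modulo $\langle2D\rangle$, the space $\Lambda_J(D)$ is the hyperplane spanned by the facet $J$. By continuity, both $\Lambda_J(D)$ and $\Lambda_J(D^*)$ have codimension at most one modulo $\langle D,D^*\rangle$. Their sum is proper, so they define the same hyperplane in this quotient of dimension $m+1$.

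Choose $m$ facets through $a$ with independent hyperplanes. The nearby hyperplanes remain independent. Their intersection is one-dimensional and contains the classes of $p_a(D)$ and $p_a(D^*)$. This proves (3.1) for $D^*$ near $D$, and hence everywhere by analyticity.

*Step 3. Two types of vertices.* Call a vertex $a$ *conical* if $p_a$ depends on at most one of the variables $x_b$.

(A) *If $a$ is conical, then there is a center $o_a$ with $\langle D,p_a(D)\rangle=\langle D,o_a\rangle$ for general $D$.*

If $p_a$ is constant, put $o_a=p_a$. Suppose instead that it depends on $x_b$. If two of the lines $\langle x_b,p_a(x_b)\rangle$ were skew, then their span and $2k-2$ general points would span a space of dimension $2k+2$, contrary to (3.1). So these lines meet pairwise. They are not coplanar, since $X$ is non-degenerate and $n\ge3$. Hence they pass through one real point $o_a$, and the projection from $o_a$ is not birational.

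It remains to show, in both cases, that $o_a$ is not a regular point of $X$. If it were, the non-negative sections $f_J(D)$ with $a\in J$ would vanish doubly at $o_a$. They span a space of dimension $m$. But $\dim V(-2o_a-2D)=m-1$ by (G1).

(B) *If $a$ is not conical, then $m=1$ and $p_a$ depends on every variable.*

Fix a general $D$. Let $q$ be the projection from $\langle D,p_a(D)\rangle$ to $\mathbb P^r$, where $r=k+m-1$. By (3.1), for general $D^*$ the point $q(p_a(D^*))$ lies in the span of the $k$ general points $q(x_b^*)$. It differs from all of them, since $q$ has finite fibers on $X$ and $p_a$ depends on at least two variables. Now (G2) forces $k\ge r$, that is, $m=1$.

If $p_a$ were independent of $x_b$, then moving $x_b^*$ would show that $q(p_a(D^*))$ lies in the span of the other $r-1$ points. This again contradicts (G2).

If $k=1$, all vertices are conical. They span $V^*/\langle2D\rangle$, which has dimension $n-1$, so (iii) holds. We assume $k\ge2$ from now on.

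*Step 4. Not all vertices are conical.* For a face $J$ whose vertices are conical, let $V_J\subseteq V$ be the space of forms vanishing at all $o_a$ with $a\in J$. If $J$ is a facet, then $V_J(-2D)=\mathbb Rf_J(D)$, so $\dim V_J=2k+1$ by (G1). Moreover, $h$ vanishes on the span of $D$ and these $o_a$ for all $D\in X(\mathbb C)^k$, by Zariski density. So $V_J$ is supporting.

Suppose that all vertices are conical, and let $J,J'$ be adjacent facets. (For $m=1$, these are the two vertices.) By (G1), $\dim V_{J\cap J'}=2k+2$, so $\dim(V_J\cap V_{J'})=2k$. By Lemma 3.1(2), the maps given by $V_J$, by $V_J\cap V_{J'}$ and by $V_{J'}$ define the same subfield of $\mathbb R(X)$.

Any two facets are joined by a chain of adjacent ones. Also $\sum_JV_J=V$ by (G1), because the $f_J(D)$ span $V(-2D)$. Hence this subfield is all of $\mathbb R(X)$.

By Lemma 3.1(1), we get $\tilde X=\mathbb P^1$ and $V_J=b_J\cdot\mathbb R[s,t]_{2k}$ for binary forms $b_J$. The equality $\dim(V_J\cap V_{J'})=2k$ means that the rational function $b_J/b_{J'}$ has degree one. So it changes sign on $\mathbb P^1(\mathbb R)$. But it is a constant multiple of the non-negative function $f_J(D)/f_{J'}(D)$, a contradiction.

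*Step 5. The remaining case.* Now $m=1$ and $n=2k+1$. Call the two vertices $1$ and $2$, where $1$ is not conical. Write $D=(D',z)$ with $z\in I_k$. Choose general $D',D''\in I_1\times\dots\times I_{k-1}$, with $D''$ sufficiently close to $D'$.

By (G2), projection from these $2k-2$ points maps $X$ birationally onto a non-degenerate curve $X^\sharp\subseteq\mathbb P^3$ of degree $d-2k+2$. Let $\ell'_a(z)$ be the line through the images of $z$ and $p_a(D',z)$. Define $\ell''_a(z)$ in the same way using $D''$. By (3.1), every $\ell'_a(z)$ meets every $\ell''_a(w)$.

*Claim. If $a$ is not conical, these two families lie in the two rulings of a smooth quadric $Q_a\supseteq X^\sharp$.*

It suffices to find three pairwise skew lines $\ell'_a(z)$. If there are none, then by analyticity the lines $\ell'_a(z)$ meet pairwise. As they are not coplanar, they pass through one point, and so do all $\ell''_a(w)$. Projection from this point gives a map $\theta\colon\tilde X\to\mathbb P^2$ whose fibers have at most $d$ points, and
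$$\theta(z)=\theta(p_a(D',z))=\theta(p_a(D'',z)).$$

By (B), we may assume $\partial p_a/\partial z\ne0$ on $B$. On a subinterval of $I_k$, define $\tau$ by $p_a(D'',\tau(z))=p_a(D',z)$. This map is increasing and tends to the identity as $D''\to D'$. It is not the identity, because $p_a$ depends on $D'$. So for suitable $z$, the points $z,\tau(z),\dots,\tau^d(z)$ are distinct. They lie in one fiber of $\theta$, a contradiction. The claim follows.

Next we find a second quadric $Q_2\ne Q_1$ containing $X^\sharp$.

Suppose that vertex $2$ is not conical, and take $Q_2$ from the claim. The two lines on $Q_1$ through the image of $z$ are $\ell'_1(z)$ and $\ell''_1(z)$. As $D''\to D'$, both tend to $\langle z,p_1(D)\rangle$ modulo $\langle2D'\rangle$, whereas $\ell'_2(z)$ tends to $\langle z,p_2(D)\rangle$. These limits differ, since $p_1(D)$ and $p_2(D)$ are independent modulo $\langle2D\rangle$. Thus $Q_2\ne Q_1$.

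Suppose that vertex $2$ is conical, and let $\bar o$ be the image of $o_2$ in $\mathbb P^3$. Then $\bar o\in X^\sharp$. This is clear if $o_2\in X$. Otherwise $\bar o$ is the image of a second point of $X$ on the line $\langle x_1,o_2\rangle$.

Since $\bar o$ lies on the smooth quadric $Q_1$, projection from $\bar o$ is birational on $X^\sharp$. Hence projection from $o_2$ is birational on $X$. The space $V_{\{2\}}$ is supporting by Step 4, so the image of this projection is a rational normal curve by Lemma 3.1(1). Projecting further from $D'$ and $D''$ gives a conic. So $X^\sharp$ lies on a quadric cone $Q_2$ with vertex $\bar o$.

In both cases $d-2k+2\le4$. Since $d$ is even and $d\ge n$, we obtain $d=n+1$. So $X^\sharp=Q_1\cap Q_2$ has arithmetic genus one. By Castelnuovo's bound, $p_a(X)\le1$. If equality holds, then $X$ is linearly normal by Riemann–Roch.

It remains to exclude that $X$ is smooth and rational. In that case $V_{\mathbb C}$ is the kernel of a linear form $\lambda$ on $\mathbb C[s,t]_{2k+2}$. Consider the pairing
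$$\mathbb C[s,t]_{2k}\times\mathbb C[s,t]_2\to\mathbb C,\qquad(F,G)\mapsto\lambda(FG).$$
The rational curve $X^\sharp$ is singular, so $V(-D'-D'')$ fails to separate some divisor $R$ of degree two. This means that the form with divisor $D'+D''+R$ lies in the left kernel of the pairing.

Since $D'+D''$ is general, (G1) shows that the left kernel has dimension at least $2k-1$. So the pairing has rank at most two, and some $G\ne0$ satisfies $G\cdot\mathbb C[s,t]_{2k}\subseteq V_{\mathbb C}$. Then $V$ does not separate the divisor of $G$, contrary to the smoothness of $X$. This proves (i). ∎

*Proof of (5)⇒(1) in Theorem 1.2.* Here $X$ is again an arbitrary curve. Suppose $\gamma_1\ge2$. Let $N$ be a sum of general conjugate pairs on $X_1$, of large degree $d$. By (2.2), $\mathcal O_X(N)$ is globally generated and defines a morphism $X\to\mathbb P^n$ with $n=d-\gamma_1$.

This morphism contracts all components other than $X_1$, so its image $X^\flat$ is irreducible. Since $d<2n$, the map $X_1\to X^\flat$ is birational, and $\deg X^\flat=d$.

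Let $S$ be the image of $X(\mathbb R)$. It contains the regular real points of $X^\flat$ and misses the hyperplane corresponding to $N$. By (2.1), the cone generated by $S$ is $\mathrm P(X,L_N)^\vee$. As $n+2\le d<2n-2$, Proposition 3.2 shows that it is not a hyperbolicity cone.

By §2.2 and Lemma 2.4, the same holds for $\mathrm P(X,L_N(D))^\vee$, for every sum $D$ of distinct regular real points. If $D$ has enough points on each component, then $L_N(D)$ is very ample. ∎

*Proof of Theorem 1.3.* If $X$ is linearly normal with $p_a(X)\le1$, then the convex hull is a spectrahedron by Theorem 1.2, and hence rigidly convex.

Conversely, assume rigid convexity and apply Proposition 3.2 with $S=X(\mathbb R)$. Under (a) we are done. Under (b) or (c) the curve is smooth, so we may assume that $n\ge3$ and that there are independent centers $o_1,\dots,o_{n-1}$ outside $X$.

Assume (b), and project successively from these centers. For general $x\in X$, the line $\langle x,o_j\rangle$ contains a second point of $X$. The two points remain distinct after projection from $o_1,\dots,o_{j-1}$, and they are identified in the next step. So each step has degree at least two on the image curve. Therefore $d\ge2^{n-1}$, a contradiction.

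Assume (c). Projection from a center $o$ gives a map $q\colon X\to Y$ of degree $e\ge2$, where $Y$ is the normalization of the image. We have $\mathcal O_X(1)=q^*A$ with $\deg A\ge n-1$. A linear form not vanishing at $o$ embeds $X$ in the total space of $A$, where it is defined by a monic equation of degree $e$. By adjunction,
$$\omega_X\cong q^*(\omega_Y\otimes A^{e-1}).$$
So $\omega_X(-1)$ has a non-zero section unless $Y\cong\mathbb P^1$ and $e=2$. By (c) we are in this exceptional case, and $X$ has genus $g=\deg A-1\ge n-2$.

If $g=1$, then $n=3$ and $d=4$, so $X$ is linearly normal. If $g\ge2$, then $q$ is the unique hyperelliptic map, and $o$ is the common point of the lines spanned by its fibers. So there is only one center, a contradiction.

Optimality follows from Examples 3.4 and 3.5. ∎

### 3.3. Examples

**Example 3.3.** Let $\Gamma$ be a connected simple graph on $r\ge2$ vertices. Let $X\subseteq\mathbb P^{r-1}$ be the union of the coordinate lines $\langle e_i,e_j\rangle$ over the edges $ij$ of $\Gamma$. On such a line, a section of $\omega_X$ has at most simple poles at $e_i$ and $e_j$ and no other poles. So condition (1) of Theorem 1.2 holds. The arithmetic genus is the first Betti number of $\Gamma$, which is arbitrary.

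Theorem 1.2 also covers $r\ge4$ general lines through a point of $\mathbb P^{r-1}$. These curves have trivial dualizing sheaf [Sm], but they do not appear in the list on which the proofs in [KZ] rely.

**Example 3.4.** Let $n\ge4$ and $1<a_1<\dots<a_{n-2}$. Let $X\subseteq\mathbb P^n$ be the closure of the image of the conic $x^2+y^2=1$ under
$$(x_0:x:y:w_1:\dots:w_{n-2})=\Big(1:x:y:\frac1{a_1-x}:\dots:\frac1{a_{n-2}-x}\Big).$$
This curve has degree $2n-2$. Its singularities are $n-2$ isolated real nodes, at the coordinate points of the $w_j$. So it has arithmetic genus $g=n-2$ and degree $2g+2$, and it is linearly normal.

The form $x_0+\sum w_j$ is positive on $X(\mathbb R)$. The convex cone generated by $X(\mathbb R)$ is given by
$$\begin{pmatrix}x_0+x&y\\y&x_0-x\end{pmatrix}\succeq0,\qquad\begin{pmatrix}w_j&x_0\\x_0&a_jx_0-x\end{pmatrix}\succeq0\quad(1\le j\le n-2).$$
Indeed, for $x_0=1$ and fixed $x\in[-1,1]$, the solution set is a segment with endpoints on $X$ plus the cone generated by the nodes. For $x_0=0$, it is the cone generated by the nodes. So the bound in Theorem 1.3(a) is optimal.

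**Example 3.5.** Let $n\ge4$ and $0<a_1<\dots<a_{n-1}$. The equations
$$z_j^2+x^2=a_j^2x_0^2\qquad(1\le j\le n-1)$$
define a smooth complete intersection $X\subseteq\mathbb P^n$ of degree $2^{n-1}$ and genus at least five. It has no real points with $x_0=0$.

In the chart $x_0=1$, consider the spectrahedron defined by $z_j^2+x^2\le a_j^2$ for all $j$. Its slices with fixed $x$ are boxes whose vertices lie on $X$, so it is the convex hull of $X(\mathbb R)$. Thus the bound in Theorem 1.3(b) is optimal. For $n=4$, the curve is a canonical curve of genus five, so the non-speciality assumption in (c) cannot be omitted.
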